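\documentclass{amsart}
\usepackage{amssymb}
\usepackage[top=3cm,left=3.3cm,right=3.3cm,bottom=3cm]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Sharp bounds for sums of embedded eigenvalues]{The best constant in the
Kiselev--Last--Simon bound for embedded eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The positive eigenvalues of a half-line Schr\"odinger operator with
$\limsup x|V(x)|=a$ are studied. A single eigenvalue is at most $4a^2/\pi^2$,
and Kiselev, Last and Simon proved that the sum of all of them is at most
$a^2/2$. We show that the constant $1/2$ is optimal and that it is never
attained. The potentials that approach it are smooth, bounded everywhere by
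$a/(1+x)$, and have many eigenvalues with commensurable square roots. Some
rational dependence is necessary: for rationally independent square roots we
find the exact threshold at which a finite set can be embedded, and the best
constant drops to $4/\pi^2$. We also obtain the best constant for the sum of
the $\gamma$-th powers of the eigenvalues for every $\gamma\geq 3/2$.
\end{abstract}
\keywords{Schr\"odinger operators, embedded eigenvalues, Wigner--von Neumann
potentials, sharp constants, Pr\"ufer variables, trigonometric polynomials.}
\subjclass[2020]{Primary 34L15; Secondary 34L40, 42A05.}

\maketitle

\section{Introduction}

Let $V$ be a real, locally integrable function on $[0,\infty)$ that tends to
zero at infinity. The equation
\begin{equation}\label{eq:S}
 -u''+Vu=Eu,
\end{equation}
together with a boundary condition $u(0)\cos\alpha=u'(0)\sin\alpha$, defines a
self-adjoint operator $H_\alpha$ in $L^2(0,\infty)$ with essential spectrum
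$[0,\infty)$. Since the example of von Neumann and Wigner \cite{vNW} it has been
known that an oscillating potential of size $1/x$ can produce eigenvalues
inside this half-line. We put
\[
 a(V)=\limsup_{x\to\infty}x|V(x)|,
\]
and we denote by $P(V)$ the set of $E>0$ for which \eqref{eq:S} has a nonzero
square integrable solution. Thus $P(V)$ contains the positive eigenvalues of
every $H_\alpha$.\\

The size of an individual eigenvalue is well understood. Kato \cite{Kato}
proved that $E\leq a(V)^2$. The optimal form of this estimate on the half-line
is
\begin{equation}\label{eq:AE}
 E\leq \frac{4}{\pi^2}\,a(V)^2,\qquad E\in P(V),
\end{equation}
a result that goes back to Halvorsen and to Atkinson and Everitt; see
\cite{AE,EK}, and \cite{Liu} for the discrete analogue. The constant comes from
the first Fourier coefficient of a square wave.\\

For several eigenvalues, the rate $1/x$ is critical. Naboko \cite{Naboko} and
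Simon \cite{Simon} showed that any slower decay is compatible with dense point
spectrum, and Kiselev \cite{Kiselev} located the onset of singular continuous
spectrum at the same rate. When $a(V)$ is finite, Kiselev, Last and Simon
\cite[Theorem 4.1]{KLS} proved in 1998 that
\begin{equation}\label{eq:KLS}
 \sum_{E\in P(V)}E\leq\frac12\,a(V)^2 .
\end{equation}
Examples with infinitely many such energies were constructed by Remling
\cite{Remling}. If $C_\gamma$ denotes the least constant such that
\[
 \sum_{E\in P(V)}E^\gamma\leq C_\gamma\,a(V)^{2\gamma}
 \qquad\text{whenever } a(V)<\infty,
\]
then \eqref{eq:AE} and \eqref{eq:KLS} give $4/\pi^2\leq C_1\leq 1/2$. To our
knowledge neither estimate has been improved, and it has remained open whether
several eigenvalues can have a larger sum than a single one is allowed to have.

The difficulty can be seen in the proof of \eqref{eq:KLS}, which rests on
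Bessel's inequality. For near equality, the function $xV(x)$ must have almost
constant modulus. At the same time, almost all of its $L^2$ norm must lie in
harmonics whose amplitudes are \emph{proportional to their frequencies}. The
square wave has the first property, but its harmonics decrease. A sum of
Wigner--von Neumann terms can be given the second property, but in general it
does not have the first.\\

Our purpose is to prove that $C_1=1/2$ (Corollary \ref{cor:main}). We start
from a function of almost constant modulus on a torus, and split each of its
harmonics into a prescribed number of nearly equal ones by means of quadratic
phases. The flatness of the spectrum of a quadratic phase is a classical tool
for polynomials with unimodular coefficients
\cite{Littlewood,Kahane}.\footnote{The device of inserting a quadratic phase
into a real function on an auxiliary torus, with rates matched to its Fourier
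coefficients, also occurs, as far as we recall, in recent work of OpenAI on
flat polynomials with coefficients $\pm1$. We have not been able to check this
attribution, and no result from that work is used.} Here we use many such
phases in independent variables, which reduces the matching of amplitudes and
frequencies to an elementary interpolation problem. We also show that
\eqref{eq:KLS} is strict for $a(V)>0$, we solve the embedding problem for
finitely many energies with rationally independent square roots, and we find
$C_\gamma$ for all $\gamma\geq3/2$.

\section{Potentials of Coulomb decay}

Let $\T=\R/2\pi\Z$. Integrals $\int\cdots d\phi$ over a torus refer to the
normalized Haar measure, and $\hat F(h)=\int F(\phi)e^{-ih\cdot\phi}\,d\phi$.
The Fej\'er mean of order $K$ of a bounded real function $F$ has coefficients
$\hat F(h)\prod_i(1-|h_i|/K)_+$. It is a real trigonometric polynomial bounded
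by $\|F\|_\infty$.

The substitution $V(x)\mapsto t^2V(tx)$ multiplies $a(V)$ by $t$ and $P(V)$ by
$t^2$. We will use it to normalize $a(V)=1$ when convenient.

\subsection{Pr\"ufer variables}
For $E=k^2$, $k>0$, and a nonzero real solution of \eqref{eq:S}, write
$u=R\sin\theta$ and $u'=kR\cos\theta$ with $R>0$. Then
\begin{align}
 (\log R^2)'&=\frac Vk\sin2\theta,\label{eq:R}\\
 \theta'&=k-\frac Vk\sin^2\theta.\label{eq:theta}
\end{align}
The following statement is the argument of \cite{KLS}, stopped before the
Cauchy--Schwarz inequality is applied.

\begin{prop}\label{prop:mu}
Suppose that $a(V)<\infty$, and let $k=(k_1,\dots,k_N)$ have distinct positive
entries with $k_n^2\in P(V)$. There is a probability measure $\mu$ on $\T^N$
such that
\begin{equation}\label{eq:mu1}
 \int e^{ih\cdot\phi}\,d\mu=0,\qquad h\in\Z^N,\quad h\cdot k\neq0,
\end{equation}
and, for all $b_1,\dots,b_N\geq0$,
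\begin{equation}\label{eq:mu2}
 \sum_n b_nk_n\leq a(V)\int\Big|\sum_n b_n\sin\phi_n\Big|\,d\mu .
\end{equation}
\end{prop}
\begin{proof}
Let $u_n$ be real square integrable solutions, with Pr\"ufer variables
$R_n,\theta_n$. Fix $x_0\geq1$ such that $xV$ is bounded on $[x_0,\infty)$. On
that interval $u_n''\in L^2$, hence $u_n'\in L^2$, and $\sum_nR_n^2$ is
integrable. So there are $X_j\to\infty$ with $R_n(X_j)^2\leq1/X_j$ for all $n$.
By \eqref{eq:R},
\begin{equation}\label{eq:decay}
 k_n\log X_j\leq-\int_{x_0}^{X_j}V\sin2\theta_n\,dx+O(1).
\end{equation}
Let $\mu_j$ be the image of the measure $dx/(x\log X_j)$ on $[x_0,X_j]$ under
$x\mapsto(2\theta_1,\dots,2\theta_N)$. A subsequence converges weakly to a
probability measure $\mu$. We multiply \eqref{eq:decay} by $b_n/\log X_j$, sum
over $n$ and pass to the limit. This gives \eqref{eq:mu2}.

Suppose that $h\cdot k\neq0$ and put $\Theta=2\sum_nh_n\theta_n$. By
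\eqref{eq:theta}, $\Theta'=2h\cdot k+O(1/x)$. Therefore
\[
 2ih\cdot k\int_{x_0}^Xe^{i\Theta}\,\frac{dx}x
 =\int_{x_0}^X(e^{i\Theta})'\,\frac{dx}x+O(1)=O(1),
\]
where the last step is an integration by parts. This proves \eqref{eq:mu1}.
\end{proof}

By \eqref{eq:mu1}, the functions $\sin\phi_n$ and $\cos\phi_n$ are mutually
orthogonal in $L^2(\mu)$, with squared norms $1/2$. Taking $b=k$ in
\eqref{eq:mu2} we recover \eqref{eq:KLS}. In particular $P(V)$ is empty if
$a(V)=0$, and it has a largest element whenever it is nonempty and
$a(V)<\infty$.

\subsection{Square integrable solutions}
In the opposite direction we use potentials with tails of the form
$v(x)/(1+x)$, where
\begin{equation}\label{eq:v}
 v(x)=\sum_{\xi\in\R}c_\xi e^{i\xi x},\qquad c_{-\xi}=\overline{c_\xi},\qquad c_0=0,
\end{equation}
and only finitely many $c_\xi$ are nonzero. The next fact is standard
\cite{HL,EK}. We include the proof in order to fix the constant.

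\begin{prop}\label{prop:wvn}
Suppose that $V(x)=v(x)/(1+x)$ for large $x$, with $v$ as in \eqref{eq:v}. If
$|c_{2k}|>k>0$, then $k^2\in P(V)$.
\end{prop}
\begin{proof}
For real $u$, put $z=\frac12e^{-ikx}(u+u'/(ik))$, so that
$u=2\operatorname{Re}(ze^{ikx})$. For large $x$, equation \eqref{eq:S} becomes
\[
 z'=\frac{A(x)z}{1+x},\qquad A(x)z=\frac{v(x)}{2ik}\big(z+e^{-2ikx}\bar z\big).
\]
We regard $A$ as a real $2\times2$ matrix. Its entries are trigonometric
polynomials, and its mean value is $A_0z=c_{2k}\bar z/(2ik)$. The eigenvalues
of $A_0$ are $\pm\beta$, where $\beta=|c_{2k}|/(2k)>1/2$.

Let $B$ be a bounded primitive of $A-A_0$. The substitutions
$z=(I+B/(1+x))y$ and $t=\log(1+x)$ give
\[
 \frac{dy}{dt}=\big(A_0+O(e^{-t})\big)y .
\]
Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL} states that an integrable
perturbation of a constant system with distinct real eigenvalues has, for each
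eigenvalue $\lambda$ and corresponding eigenvector $p$, a solution
$e^{\lambda t}(p+o(1))$. With $\lambda=-\beta$ we obtain a nonzero solution
$u=O(x^{-\beta})$.
\end{proof}

\subsection{Boundary conditions}
The solutions just obtained need not satisfy a common boundary condition. This
can be corrected without exceeding the bound $a/(1+x)$ at any point.

\begin{prop}\label{prop:steer}
Let $a>0$ and let $k_1,\dots,k_N$ be distinct positive numbers. There is an
integer $X$ with the following property. For any $\vartheta,\vartheta'\in\R^N$
there is a real $V\in C_c^\infty(0,X)$, with $|V(x)|\leq a/(1+x)$, for which the
solutions of \eqref{eq:theta} with $k=k_n$ and $\theta_n(0)=\vartheta_n$ satisfy
$\theta_n(X)\equiv\vartheta_n'\pmod\pi$.
\end{prop}
\begin{proof}
The functions $1$, $\cos2k_nx$, $\sin2k_nx$ are linearly independent on
$(0,1)$. Hence there are real $q_n,\tilde q_n\in C_c^\infty(0,1)$ with
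$\int q_n\cos2k_nx\,dx=\int\tilde q_n\sin2k_nx\,dx=1$, each of them orthogonal
to the remaining $2N$ functions. For $y\in\R^N$ consider the potential
\[
 V_{\vartheta,y}=\sum_n2k_ny_n\big(q_n\cos2\vartheta_n-\tilde q_n\sin2\vartheta_n\big),
\]
and put $\Phi_n(\vartheta,y)=\theta_n(1)-\vartheta_n-k_n$. The map $\Phi$ is
smooth, periodic in $\vartheta$, and zero for $y=0$. Its linear part in $y$ is
\[
 -\frac1{k_n}\int_0^1V_{\vartheta,y}\sin^2(\vartheta_n+k_nx)\,dx=y_n .
\]
By the inverse function theorem and compactness there are $\delta,C>0$,
independent of $\vartheta$, such that every $z\in\R^N$ with
$|z|_\infty\leq\delta$ is equal to $\Phi(\vartheta,y)$ for some $y$ with
$\|V_{\vartheta,y}\|_\infty\leq C|z|_\infty$.

Thus on $[j,j+1]$, whatever the angles at $x=j$ may be, we can add to the free
increment $k$ any vector of sup norm at most
$\delta_j=\min\{\delta,a/(C(j+2))\}$, using a potential bounded by $a/(1+x)$.
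Since $\sum\delta_j$ diverges, we can choose $X$ with
$\sum_{j<X}\delta_j\geq\pi$. Modulo $\pi\Z^N$, the vector
$\vartheta'-\vartheta-Xk$ is then a sum of such increments.
\end{proof}

\begin{cor}\label{cor:realize}
Let $v$ be as in \eqref{eq:v}, with $|v|\leq a$, and let $k_1,\dots,k_N$ be
distinct numbers with $|c_{2k_n}|>k_n>0$. For every $\alpha$ there is a real
$V\in C^\infty[0,\infty)$, with $|V(x)|\leq a/(1+x)$ everywhere and
$V(x)=v(x)/(1+x)$ for large $x$, such that $k_1^2,\dots,k_N^2$ are eigenvalues
of $H_\alpha$.
\end{cor}
\begin{proof}
Take $X$ from Proposition \ref{prop:steer}. On $[X,\infty)$ set
$V=\chi v/(1+x)$, where $\chi$ is smooth, $0\leq\chi\leq1$, $\chi=0$ near $X$
and $\chi=1$ beyond $X+1$. Proposition \ref{prop:wvn} gives square integrable
solutions on $[X,\infty)$. Let $\vartheta'_n$ be their Pr\"ufer angles at $X$,
and let $\vartheta_n$ be angles that represent the boundary condition at $0$.
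We define $V$ on $[0,X]$ by Proposition \ref{prop:steer}.
\end{proof}

\section{Non-resonant energies}

Let us call a set of positive energies \emph{non-resonant} if their square
roots are linearly independent over $\mathbb Q$. For finite sets of this kind
the necessary and the sufficient conditions of the previous section match.
Define
\[
 \|b\|=\int_{\T^N}\Big|\sum_nb_n\sin\phi_n\Big|\,d\phi,\qquad
 a_*(k)=\max_{b\in\R^N\setminus\{0\}}\frac{b\cdot k}{\|b\|}.
\]

\begin{prop}\label{prop:threshold}
Let $k_1,\dots,k_N>0$ be rationally independent. If all $k_n^2$ belong to
$P(V)$, then $a(V)\geq a_*(k)$. Conversely, for every $a>a_*(k)$ and every
$\alpha$, they are eigenvalues of $H_\alpha$ for some smooth $V$ with
$|V(x)|\leq a/(1+x)$.
\end{prop}
\begin{proof}
By \eqref{eq:mu1}, $\mu$ is the Haar measure. The norm $\|b\|$ does not depend
on the signs of the $b_n$, so the first assertion follows from \eqref{eq:mu2}.

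The functional $\sum b_n\sin\phi_n\mapsto b\cdot k$ has norm $a_*(k)$ on a
subspace of real $L^1(\T^N)$. By the Hahn--Banach theorem there is a real $F$
with $|F|\leq a_*(k)$ and $\int F\sin\phi_n\,d\phi=k_n$. We may replace $F$ by
its odd part, so that $\hat F(0)=0$. Let $G$ be a Fej\'er mean of $aF/a_*(k)$
and put $v(x)=G(2xk)$. Distinct $h\in\Z^N$ give distinct frequencies
$2h\cdot k$. Hence $c_0=0$, and $|c_{2k_n}|>k_n$ if the order of the mean is
large. Corollary \ref{cor:realize} now applies.
\end{proof}

For $N=1$ we have $a_*(k)=\pi k/2$, which is \eqref{eq:AE} together with its
optimality.

\begin{cor}\label{cor:nonres}
If $P\subset P(V)$ is non-resonant, then $\sum_{E\in P}E\leq4a(V)^2/\pi^2$.
\end{cor}
\begin{proof}
We may assume that $P$ is finite. The distribution of $\sum k_ne^{i\phi_n}$ is
invariant under rotations of the complex plane. Therefore
\[
 \|k\|=\frac2\pi\int\Big|\sum_nk_ne^{i\phi_n}\Big|\,d\phi
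 \leq\frac2\pi\Big(\sum_nk_n^2\Big)^{1/2},
\]
and the claim follows from $a(V)\geq a_*(k)\geq k\cdot k/\|k\|$.
\end{proof}

\section{Resonant energies}

By Corollary \ref{cor:nonres}, the constant $4/\pi^2$ can only be exceeded by
exploiting rational relations. In this section we construct a function $v$
with $|v|\leq1$ for which the numbers $k$ with $|c_{2k}|>k>0$ have $\sum k^2$ as
close to $1/2$ as we please.

\subsection{Non-parallel frequencies}
The number of pieces into which we split a harmonic $e^{ih\cdot\phi}$ will be a
homogeneous function of $h$. Parallel frequencies therefore cannot be treated
independently, and our first step is to avoid them.

\begin{prop}\label{prop:f}
Let $0<\eps<1/2$. There are an integer $D$, a real trigonometric polynomial $f$
on $\T^D$ with $|f|\leq1$ and $\hat f(0)=0$, a vector $\omega\in\R^D$, and a
finite set $\mathcal H\subset\Z^D$ of pairwise non-parallel vectors, such that
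\[
 \hat f(h)\neq0,\quad \omega\cdot h>0\quad(h\in\mathcal H),\qquad
 \sum_{h\in\mathcal H}|\hat f(h)|^2>\frac12-\eps .
\]
\end{prop}
\begin{proof}
Let $f_0(\phi)=\prod_{i=1}^D\sgn\sin\phi_i$. The coefficients of $\sgn\sin$ at
$\pm1$ have modulus $2/\pi$. By Parseval's identity, the sum of
$|\hat f_0(h)|^2$ over the vectors $h$ with no entry $\pm1$ is $(1-8/\pi^2)^D$.
Choose $D\geq2$ so that this number is less than $2\eps$, and take $\omega$ with
rationally independent entries.

Consider the vectors $h$ that have an entry $\pm1$ and satisfy
$\omega\cdot h>0$ and $\hat f_0(h)\neq0$. They are primitive and no two are
opposite, so they are pairwise non-parallel. Since
$|\hat f_0(-h)|=|\hat f_0(h)|$, the sum of $|\hat f_0(h)|^2$ over them exceeds
$1/2-\eps$. Take for $\mathcal H$ a sufficiently large finite subset, and for
$f$ a Fej\'er mean of $f_0$ of sufficiently high order.
\end{proof}

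\subsection{Products of linear forms}
On such a set, the modulus of a product of linear forms can approximate any
positive function.

\begin{prop}\label{prop:forms}
Let $\eps$, $\omega$ and $\mathcal H=\{h_1,\dots,h_M\}$ be as above, and let
$t_h>0$, $h\in\mathcal H$, be given. There are $r_1,\dots,r_M\in\R^D$ such that
\[
 (1-\eps)t_h<\prod_{i=1}^M|r_i\cdot h|<t_h,\qquad h\in\mathcal H .
\]
\end{prop}
\begin{proof}
For $j\neq i$, the space $h_i^\perp\cap h_j^\perp$ is a proper subspace of
$h_i^\perp$. So there are vectors $p_i$ with $p_i\cdot h_i=0$ and
$p_i\cdot h_j\neq0$ for all $j\neq i$. For any $\beta_1,\dots,\beta_M>0$,
\[
 \lim_{\delta\downarrow0}\frac1\delta\prod_{i=1}^M|(p_i+\delta\beta_i\omega)\cdot h_j|
 =\beta_j(\omega\cdot h_j)\prod_{i\neq j}|p_i\cdot h_j| .
\]
Choose $\beta_j$ so that the right side equals $(1-\eps/2)t_{h_j}$. For small
$\delta$, the vectors $r_1=\delta^{-1}(p_1+\delta\beta_1\omega)$ and
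$r_i=p_i+\delta\beta_i\omega$, $i\geq2$, have the required property.
\end{proof}

\subsection{Quadratic phases}
Let $\psi$ be the continuous real function on $\T$ given by
$\psi(s)=s^2/(4\pi)$ for $|s|\leq\pi$. For real $\Lambda$ and $n\in\Z$ put
\[
 e_\Lambda(n)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{i\Lambda\psi(s)-ins}\,ds .
\]

\begin{prop}\label{prop:fresnel}
If $\Lambda\neq0$, $0<\eta<1$ and $|n|\leq(1-\eta)|\Lambda|/2$, then
\[
 \Big||e_\Lambda(n)|-|\Lambda|^{-1/2}\Big|\leq\frac4{\pi\eta|\Lambda|}.
\]
\end{prop}
\begin{proof}
Up to a constant, the phase is $\lambda(s-s_0)^2$, with $\lambda=\Lambda/(4\pi)$
and $s_0=2\pi n/\Lambda$. The Fresnel integral over $\R$ has modulus
$(\pi/|\lambda|)^{1/2}=2\pi|\Lambda|^{-1/2}$. An integration by parts gives
$|\int_T^\infty e^{i\lambda s^2}ds|\leq1/(|\lambda|T)$ for $T>0$. Since
$|s_0|\leq(1-\eta)\pi$, each of the two tails is at most $4/(\eta|\Lambda|)$.
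\end{proof}

We can now match the amplitudes with the frequencies.

\begin{prop}\label{prop:v}
Let $0<\eps<1/2$. There are a periodic function $v$ of the form \eqref{eq:v},
with $|v|\leq1$, and distinct positive rational numbers $k_1,\dots,k_N$, such
that
\[
 |c_{2k_n}|>k_n\quad(1\leq n\leq N),\qquad\sum_nk_n^2>\frac12-2\eps .
\]
\end{prop}
\begin{proof}
Take $f,\omega,\mathcal H$ from Proposition \ref{prop:f}, and apply Proposition
\ref{prop:forms} with $t_h=|\hat f(h)|^2/(\omega\cdot h)^2$. Writing
$\Pi_h=\prod_i|r_i\cdot h|$, we have
\begin{equation}\label{eq:Pi}
 (1-\eps)|\hat f(h)|^2<\Pi_h\,(\omega\cdot h)^2<|\hat f(h)|^2,\qquad h\in\mathcal H .
\end{equation}
In particular $r_i\cdot h\neq0$ for $h\in\mathcal H$. For $L>0$ define
\[
 F_L(\phi,s)=f\Big(\phi+L\sum_{i=1}^M\psi(s_i)\,r_i\Big),\qquad
 (\phi,s)\in\T^D\times\T^M .
\]
This function is real, continuous and bounded by $1$. Its coefficients are
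\[
 \hat F_L(h,n)=\hat f(h)\prod_{i=1}^Me_{L\,r_i\cdot h}(n_i),
 \qquad (h,n)\in\Z^D\times\Z^M,
\]
and so its mean is zero. Define $\eta\in(0,1)$ by $(1-\eta)^M=1-\eps$, and let
\begin{gather*}
 \Omega_L=\big\{(h,n)\in\mathcal H\times\Z^M:\
 |n_i|\leq\tfrac12(1-\eta)L|r_i\cdot h|\ \text{ for all } i\big\},\\
 \kappa_L=L^{-M/2}(\omega,0)\in\R^D\times\R^M .
\end{gather*}
By Proposition \ref{prop:fresnel},
\[
 L^{M/2}|\hat F_L(h,n)|=|\hat f(h)|\,\Pi_h^{-1/2}+o(1),\qquad L\to\infty,
\]
uniformly on $\Omega_L$. The second inequality in \eqref{eq:Pi} therefore gives,
for large $L$,
\begin{equation}\label{eq:strict1}
 |\hat F_L(m)|>\kappa_L\cdot m>0,\qquad m\in\Omega_L .
\end{equation}
The number of points of $\Omega_L$ with a given first component $h$ is
$(1-\eps+o(1))L^M\Pi_h$. Hence
\[
 \lim_{L\to\infty}\sum_{m\in\Omega_L}(\kappa_L\cdot m)^2
 =(1-\eps)\sum_{h\in\mathcal H}\Pi_h(\omega\cdot h)^2
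 >(1-\eps)^2\Big(\frac12-\eps\Big),
\]
by the first inequality in \eqref{eq:Pi}. It follows that, for large $L$,
\begin{equation}\label{eq:strict2}
 \sum_{m\in\Omega_L}(\kappa_L\cdot m)^2>\frac12-2\eps .
\end{equation}

Fix $L$ for which \eqref{eq:strict1} and \eqref{eq:strict2} hold. These are
finitely many strict inequalities. They remain true if $F_L$ is replaced by a
Fej\'er mean $G$ of high order, and $\kappa_L$ is then replaced by a
sufficiently close rational vector $\kappa$. By avoiding finitely many
hyperplanes, we can also arrange that $m\mapsto\kappa\cdot m$ is injective on
the finite set $\{0\}\cup\{m:\hat G(m)\neq0\}$, which contains $\Omega_L$.

The function $v(x)=G(2x\kappa)$ is then real, periodic and bounded by $1$. It
has $c_0=0$ and $c_{2\kappa\cdot m}=\hat G(m)$ for $m\in\Omega_L$. The numbers
$\kappa\cdot m$, $m\in\Omega_L$, are the required $k_n$.
\end{proof}

\subsection{The best constant}
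Our main result follows.

\begin{cor}\label{cor:main}
We have $C_1=1/2$. More precisely, for every $a>0$, $\eps>0$ and $\alpha$ there
is a real $V\in C^\infty[0,\infty)$ with
\[
 |V(x)|\leq\frac a{1+x},\qquad x\geq0,
\]
such that $H_\alpha$ has distinct positive eigenvalues $E_1,\dots,E_N$
satisfying
\[
 E_1+\dots+E_N>\Big(\frac12-\eps\Big)a^2 .
\]
\end{cor}
\begin{proof}
We may assume $\eps<1/2$. Take $v$ and $k_n$ from Proposition \ref{prop:v},
with $\eps/2$ in place of $\eps$, and apply Corollary \ref{cor:realize} to the
function $av(ax)$ and the numbers $ak_n$. Since $a(V)\leq a$, this gives
$C_1\geq1/2$. The opposite inequality is \eqref{eq:KLS}.
\end{proof}

\section{Remainder terms and higher moments}

In this section we assume that $a(V)=1$ and that $P(V)$ is nonempty. We list
its elements as $E_n=k_n^2$ with $k_1>k_2>\cdots>0$. It suffices to prove the
estimates below for the first $N$ of them, where $N$ is finite and arbitrary.
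We denote by $\mu$ the corresponding measure from Proposition \ref{prop:mu},
and by $\|\cdot\|_2$ the norm of $L^2(\mu)$.

\subsection{Strictness of the bound}

\begin{prop}\label{prop:remainder}
We have
\[
 \sum_nE_n+\frac{E_1}{18}\leq\frac12 .
\]
\end{prop}
\begin{proof}
Put
\[
 \Sigma=\sum_nE_n,\qquad g=\sum_nk_n\sin\phi_n,\qquad m=\int|g|\,d\mu,\qquad
 \delta=\big\||g|-m\big\|_2 .
\]
Then $m^2+\delta^2=\|g\|_2^2=\Sigma/2$, and $m\geq\Sigma$ by \eqref{eq:mu2}. We
need a lower bound for $\delta$.

Let $\partial=\sum_nk_n\,\partial/\partial\phi_n$. By \eqref{eq:mu1},
$\int\partial\Phi\,d\mu=0$ for all trigonometric polynomials $\Phi$, and hence
for all $\Phi\in C^1(\T^N)$. The function
\[
 \Psi=\tfrac12g|g|-mg=\tfrac12g\,(|g|-m)-\tfrac12mg
\]
is of class $C^1$, with $\partial\Psi=(|g|-m)\,\partial g$. Moreover
$\|\partial g\|_2^2=\frac12\sum k_n^4\leq k_1^2\|g\|_2^2$. Taking
$\Phi=\Psi\cos\phi_1$ we get
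\[
 \Big|\int\Psi\sin\phi_1\,d\mu\Big|
 =\frac1{k_1}\Big|\int(|g|-m)\,\partial g\,\cos\phi_1\,d\mu\Big|\leq\delta\|g\|_2 .
\]
Since $\int g\sin\phi_1\,d\mu=k_1/2$, the second expression for $\Psi$ yields
$mk_1/4\leq\frac32\delta\|g\|_2$. Thus $\delta^2\geq m^2E_1/(18\Sigma)$, and
\[
 \frac\Sigma2=m^2+\delta^2\geq\Sigma^2\Big(1+\frac{E_1}{18\Sigma}\Big).
\]
Division by $\Sigma$ completes the proof.
\end{proof}

Consequently \eqref{eq:KLS} is strict whenever $0<a(V)<\infty$. Along any
sequence of potentials that approaches equality, $E_1/a(V)^2$ tends to zero.

\subsection{Higher moments}
The next estimate sharpens \eqref{eq:AE}. It shows that an almost extremal
energy leaves almost no room for others.

\begin{prop}\label{prop:top}
Let $S=\sum_{n\geq2}E_n$. Then
\[
 k_1+\frac13(2S)^{3/2}\leq\frac2\pi .
\]
\end{prop}
\begin{proof}
For $S=0$ this is \eqref{eq:AE}. Otherwise let $\tau>0$, and put
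\[
 g=\tau\sqrt{2/S}\,\sum_{n\geq2}k_n\sin\phi_n,\qquad
 w=\sqrt{\sin^2\phi_1+\tau^2},\qquad I(\tau)=\int_\T w\,d\phi_1 .
\]
The smooth function $1/w$ contains only even harmonics of $\phi_1$, and
$w^{-1}\sin\phi_1$ only odd ones. Let $n,l\geq2$ and $j\in\Z$. As
$0<k_n,k_l<k_1$, the number $(2j+1)k_1\pm k_n$ is never zero, and
$2jk_1\pm k_n\pm k_l$ can be zero only for $j=0$. Also, $\phi_1$ is uniformly
distributed under $\mu$, and $\|g\|_2=\tau$. Hence \eqref{eq:mu1} gives
\[
 \int\frac{g\sin\phi_1}w\,d\mu=0,\qquad
 \int\frac{g^2}w\,d\mu=\int_\T\frac{\tau^2}w\,d\phi_1 .
\]
It follows that $\int(\sin\phi_1+g)^2w^{-1}d\mu=I(\tau)$. By \eqref{eq:mu2} and
the Cauchy--Schwarz inequality,
\[
 k_1+\tau\sqrt{2S}\leq\int|\sin\phi_1+g|\,d\mu\leq I(\tau).
\]
Now $I(0)=2/\pi$, and
\[
 I'(\tau)=\int_\T\frac\tau w\,d\phi_1\leq\tau\Big(\int_\T\frac{d\phi_1}{w^2}\Big)^{1/2}
 =\frac{\sqrt\tau}{(1+\tau^2)^{1/4}}\leq\sqrt\tau .
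\]
So $I(\tau)\leq2/\pi+\frac23\tau^{3/2}$, and the choice $\tau=2S$ proves the
claim.
\end{proof}

\begin{cor}\label{cor:moments}
There is a number $\gamma_c\in(1,3/2]$ such that $C_\gamma=(2/\pi)^{2\gamma}$
if and only if $\gamma\geq\gamma_c$. In particular, this formula holds for all
$\gamma\geq3/2$.
\end{cor}
\begin{proof}
Put $k_*=2/\pi$. Proposition \ref{prop:threshold} with $N=1$ gives
$C_\gamma\geq k_*^{2\gamma}$ for all $\gamma>0$. Let us show that
$\sum k_n^3\leq k_*^3$. We use $k_*^3>0.258$, $k_1^2+S\leq1/2$ and
$\sum k_n^3\leq k_1^3+S^{3/2}$.

If $k_1\leq1/2$, then $\sum k_n^3\leq k_1\sum k_n^2\leq1/4$.

If $1/2\leq k_1\leq0.56$, then $\sum k_n^3\leq k_1^3+(1/2-k_1^2)^{3/2}$. The
right side increases on this interval and is less than $0.257$ at $k_1=0.56$.

If $0.56\leq k_1\leq k_*$, then $k_*^2+k_*k_1+k_1^2>1.07>3/2^{3/2}$, and
Proposition \ref{prop:top} gives
\[
 S^{3/2}\leq\frac3{2^{3/2}}(k_*-k_1)\leq k_*^3-k_1^3 .
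\]

Thus the set of $\gamma>0$ with $C_\gamma=k_*^{2\gamma}$ contains $3/2$. With
each exponent it contains all larger ones, because $E_n/k_*^2\leq1$. It is
closed, since finite sums depend continuously on $\gamma$. By Corollary
\ref{cor:main} it does not contain $1$.
\end{proof}

\section{Summary and open problems}

The best constant in the Kiselev--Last--Simon inequality is $1/2$. It is not
attained, and it stays the same if the potential is required to be smooth and
bounded by $a/(1+x)$ everywhere and the boundary condition is fixed. Potentials
that come close to it have many small eigenvalues whose square roots are
rationally dependent. For non-resonant energies, and for moments of order at
least $3/2$, the best constant is that of a single eigenvalue.

Several questions remain. We do not know the exponent $\gamma_c$, nor the value
of $C_\gamma$ for $1<\gamma<\gamma_c$. The coefficient $1/18$ in Proposition
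\ref{prop:remainder} is presumably not optimal, although the case of one
eigenvalue shows that it cannot exceed $\pi^2/8-1$. Our construction uses a very
large number of eigenvalues, and it would be of interest to know how close to
$1/2$ one can come with $N$ of them.

Finally, one may ask for the analogue of Proposition \ref{prop:threshold} for
an arbitrary finite set of energies. In the resonant case the measure $\mu$
depends on the relative Pr\"ufer phases, which the potential can move on the
same logarithmic scale on which it changes the amplitudes. The exact threshold
should then be the value of an optimal control problem.

\end{document}
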